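\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Nil Lie algebras of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra is \emph{nil} if all its inner derivations are nilpotent.
We prove that over every field of positive characteristic there are infinite-dimensional
two-generator nil Lie algebras of linear growth, and also restricted ones with a nil $p$-map.
We determine all possible rates of growth: a growth function asymptotic to $cn$ occurs precisely when $c>1$,
or $c=1$ and the field is countable.
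In the latter case the Lie algebra can be taken to be graded of maximal class.
The examples for $c>1$ arise by nesting the diamond pattern of certain thin Lie algebras
inside itself infinitely many times.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The negative solution of the Kurosh problem in~\cite{Gol} produced finitely generated nil algebras
of infinite dimension, both associative and Lie, over every field.
Those algebras grow exponentially, and much later work has asked how small such an algebra can be.
The slowest growth available to an infinite-dimensional algebra is linear.
Associative nil algebras cannot attain it:
a finitely generated associative algebra of linear growth satisfies a polynomial identity~\cite{SSW},
and so has finite dimension if it is nil.

For Lie algebras in characteristic zero there is a result in the same direction,
due to Mart\'{\i}nez and Zelmanov~\cite{MZ}.
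If the components of a graded Lie algebra have bounded dimension (that is, the algebra has \emph{finite width})
and all homogeneous elements are ad-nilpotent, then the algebra is locally nilpotent.
This fails over the field of two elements, where the Grigorchuk group gives rise to a nil Lie algebra
of finite width~\cite{BG,Bar}.
That example, however, depends on the ground field.

Small examples over arbitrary fields of positive characteristic were found later.
Petrogradsky~\cite{Pet06} constructed a nil restricted Lie algebra of Gelfand--Kirillov dimension about $1.44$
in characteristic two, and Shestakov and Zelmanov~\cite{SZ} extended the construction to all primes.
Petrogradsky then reached Gelfand--Kirillov dimension one in~\cite{Pet17},
and in~\cite{Pet22} he obtained growth functions of the form
\[
n\,(\log\cdots\log n)^{\kappa+o(1)},\qquad \kappa>0,
\]
with any number of logarithms.
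None of these algebras has linear growth, and to our knowledge they are the smallest known over a general field.
We also mention the Lie algebra of width two found in~\cite{MCP} in characteristic two,
whose homogeneous elements for a certain $\mathbb Z^2$-grading are ad-nilpotent.

In this paper we show that linear growth does occur, over every field of positive characteristic,
and we find all the possible constants.
Our main result, Theorem~\ref{thm:main}, states that the growth function of an infinite-dimensional nil Lie algebra
can be asymptotic to $cn$ exactly when $c>1$, or $c=1$ and the field is countable.
The same holds for restricted Lie algebras.
The examples with $c>1$ are defined over the prime field and remain nil under every extension of scalars.
For $c=1$ we obtain the least conceivable growth function, $n+1$, that of a graded Lie algebra of maximal class.
Theorem~\ref{thm:width} adds information on the width over an arbitrary field of positive characteristic.

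Our starting point is the structure of the \emph{$(-1)$-algebras} of~\cite{CM}.
These are thin Lie algebras, generated by elements $x$ and $y$ of degree one,
whose second \emph{diamond} (or two-dimensional component) has degree $2q-1$, for a power $q$ of the characteristic.
The calculations of Avitabile and Mattarei in~\cite[Section~6]{AM} rest on the observation that the element
$v_1=[y,x,\ldots,x]$ of degree $q-1$ carries each diamond to the next.
It therefore behaves like a generator of a Lie algebra on a larger scale.
We make it a generator of another algebra of the same kind, and repeat this indefinitely.
The degree of $v_1$ falls short by one of the degree of a $q$th power, and this has two effects.
First, no $q$th power can involve the new generator, which forces the algebra to be nil.
Second, the passage to the next scale costs only one diamond in every $q-1$ components,
and so the growth stays linear if $q$ increases fast enough from one scale to the next.

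Several other ingredients are borrowed.
A single step of our construction is a version of the passage from algebras of maximal class to $(-1)$-algebras
in~\cite{CM}, or of the \emph{inflation} of~\cite{CMN}.
The algebras of maximal class which we use for $c=1$ are among the limits of inflations constructed in~\cite{CMN}.
What we add is that they are nil, under a condition which imitates the periodicity criterion of~\cite{Gri}.
Proving nilpotency by a contraction argument is standard for self-similar groups and
Lie algebras~\cite{Gri,Pet06,SZ,Bar}, and divided powers of varying heights were used to slow down growth in~\cite{Pet17}.
Our proofs do not depend on the results of these papers.

The existence part of Theorem~\ref{thm:main} is deduced from the more detailed Theorem~\ref{thm:towers},
whose proof occupies Section~\ref{sec:proof}.
That section ends with a question on the width which we leave open.

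\section{General facts on nil Lie algebras}\label{sec:preliminaries}

We work over a field $\F$ of characteristic $p>0$, and allow $p=2$.
Finite fields count as countable.
Iterated Lie brackets are left-normed, and $L^2$ stands for $[L,L]$.
A Lie algebra is \emph{nil} if $\ad u$ is nilpotent for each of its elements $u$.
A restricted Lie algebra is \emph{nil} if each element satisfies $u^{p^i}=0$ for some $i$.
Because $\ad(u^p)=(\ad u)^p$, every Lie subalgebra of a nil restricted Lie algebra is nil.

Let $L$ be generated by a finite-dimensional subspace $V$.
Its \emph{growth function} $\gamma_L(n)$ is the dimension of the span of all brackets
of length at most $n$ in elements of $V$.
For a restricted Lie algebra $R$ generated by $V$ one defines $\gamma_R(n)$ similarly,
using all $w^{p^i}$ where $w$ is a bracket of length at most $n/p^i$.
The limit of $\gamma(n)/n$, when it exists, will be called the \emph{growth rate} (with respect to $V$).
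For a graded algebra $L=\bigoplus_{i\ge1}L_i$ generated in degree one we always take $V=L_1$,
whence $\gamma_L(n)=\sum_{i\le n}\dim L_i$.
The \emph{width} of $L$ is then $\sup_i\dim L_i$, and $L$ has \emph{maximal class}
if $\dim L_1=2$ and $\dim L_i=1$ for all $i>1$.

According to Jacobson's formula, $(u+v)^p-u^p-v^p$ is a linear combination of brackets of length $p$ in $u$ and $v$
(see~\cite[Chapter~2]{SF}).
We use two familiar consequences.
A Lie subalgebra which contains the $p$th powers of a spanning set is closed under $p$th powers.
The restricted Lie algebra generated by a Lie subalgebra $L$ is spanned by the elements $w^{p^i}$,
where $i\ge0$ and $w$ ranges over a basis of $L$.

For a power $q>1$ of $p$, let $O(q)$ be the algebra of divided powers with basis
$1=t^{(0)},t^{(1)},\ldots,t^{(q-1)}$ and multiplication
\[
t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}.
\]
The binomial coefficient vanishes modulo $p$ when $i+j\ge q$, by Lucas' Theorem.
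The elements $t^{(j)}$ with $j>0$ span a nilpotent ideal $\m$, and $f^p=0$ for $f\in\m$.
We denote by $\partial$ the derivation with $\partial(t^{(j)})=t^{(j-1)}$ for $j>0$, so that $\partial^q=0$.
We identify each $f\in O(q)$ with the operator of multiplication by $f$, and then $[\partial,f]=\partial(f)$.

\section{The minimum growth over an uncountable field}\label{sec:lower}

Over an uncountable field a graded Lie algebra of maximal class has an element of degree one which maps each
component onto the next (such algebras are called \emph{uncovered} in~\cite{CMN}), and so it is not nil.
The same reasoning gives the following quantitative statement, where no grading is assumed.

\begin{prop}\label{prop:lower}
Let $L$ be an infinite-dimensional Lie algebra generated by a finite-dimensional subspace $V$.
\begin{enumerate}
\item We have $\gamma_L(n)\ge n+1$ for all $n\ge1$.
\item If $\F$ is uncountable and $\ad z$ is nilpotent for all $z\in V$, then there is an integer $N\ge1$ such that
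$\gamma_L(n)\ge n+\lfloor n/(N+1)\rfloor$ for all $n\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G=\bigoplus_{i\ge1}G_i$ be the graded Lie algebra associated with the filtration of $L$ by the length of brackets.
Then $G_1=V$, $[G_i,G_1]=G_{i+1}$ and $\gamma_G=\gamma_L$.
Since $L$ has infinite dimension, no $G_i$ vanishes and $\dim V\ge2$. This proves assertion~(1).

For each $N$ the elements $z\in V$ with $(\ad z)^N=0$ form a Zariski-closed subset, and these subsets cover $V$.
Over an uncountable field, countably many nonzero polynomials can be made to take nonzero values simultaneously,
as one sees by specializing one variable at a time.
Hence there is an $N$ such that $(\ad z)^N=0$ for all $z\in V$, on $L$ and therefore on $G$.

Suppose that $G_i,\ldots,G_{i+N}$ are all one-dimensional.
The centralizers in $V$ of $G_i,\ldots,G_{i+N-1}$ are proper subspaces,
and for $z$ outside their union $(\ad z)^N$ maps $G_i$ onto $G_{i+N}$, a contradiction.
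Thus one of any $N+1$ consecutive components has dimension at least two, and assertion~(2) follows.
\end{proof}

\begin{rem}\label{rem:restricted}
Both bounds apply to an infinite-dimensional nil restricted Lie algebra $R$ generated by $V$.
In fact $\gamma_R\ge\gamma_L$, where $L$ is the Lie subalgebra generated by $V$.
If $L$ had finite dimension then so would $R$, being spanned by the iterated $p$th powers of a basis of $L$.
\end{rem}

\section{Towers of Lie algebras}\label{sec:towers}

We first describe one step of the construction.
Let $X$ and $Y$ be elements of an associative algebra $B$ with identity.
Let $e\in\{1,2\}$, let $q>e$ be a power of $p$, and put $O=O(q)$.
In $\End(O)\otimes B$, where we omit tensor signs between elements, we set
\begin{equation}\label{eq:step}
x=\partial+t^{(q-1)}Y,\qquad y=t^{(q-e)}X.
\end{equation}

\begin{prop}\label{prop:step}
Let $L$ and $M$ be the Lie algebras generated by $x,y$ and by $X,Y$, respectively.
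\begin{enumerate}
\item We have $(\lambda\partial+t^{(q-1)}Z)^q=\lambda^{q-1}Z$ for $\lambda\in\F$ and $Z\in B$.
In particular $x^q=Y$. Furthermore, $y^p=0$.
\item We have $L^2=\langle t^{(j)}X:0\le j<q-e\rangle+O\otimes M^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiplication by $t^{(q-1)}$ sends $1$ to $t^{(q-1)}$ and annihilates $\m$.
Hence $\lambda\partial+t^{(q-1)}Z$, viewed as a $q\times q$ matrix over $B$, has entries $\lambda$ just above the diagonal,
$Z$ in the lower left corner, and zeroes elsewhere.
Its $q$th power is as stated.
Also, $y^p=0$ because $t^{(q-e)}\in\m$.

For $Z,W\in B$, $f,g\in O$ and $0<j<q$ we have
\begin{equation}\label{eq:brackets}
[x,t^{(j)}Z]=t^{(j-1)}Z,\qquad [x,Z]=t^{(q-1)}[Y,Z],\qquad [fZ,gW]=fg[Z,W].
\end{equation}
Thus the right-hand side in assertion~(2) contains $[x,y]=t^{(q-e-1)}X$ and is invariant under $\ad x$ and $\ad y$.
Therefore it contains $L^2$.

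Conversely, by applying $\ad x$ repeatedly to $y$ we find that $t^{(j)}X\in L^2$ for $0\le j<q-e$.
In particular $X\in L^2$.
Let $I$ be the space of all $Z\in B$ with $O\otimes Z\subseteq L^2$.
By~\eqref{eq:brackets}, if $Z\in B\cap L^2$ then $[Y,Z]\in I$.
Hence $I$ contains $[Y,X]$ and is invariant under $\ad Y$.
It is also invariant under $\ad X$, because $X\in L$.
We conclude that $M^2\subseteq I$.
\end{proof}

\begin{rem}
The case $e=1$, $q=p$ corresponds to inflation.
To see the connection with~\cite{AM}, let $p$ be odd and $e=2$.
Let $M$ be the metabelian algebra of maximal class, where $Z_1=Y$ and the elements $Z_{k+1}=[Z_k,X]$ span an abelian ideal.
In the notation of that paper we then have, up to signs, $v_1=X$ and $v_k=t^{(1)}Z_k$ for $k\ge2$.
Equations~\eqref{eq:brackets} give
\[
[v_k,x,x]=[v_k,y,y]=0,\qquad [v_k,x,y]+[v_k,y,x]=0\qquad\text{for $k\ge2$,}
\]
which are the relations of a diamond of infinite type in degree $k(q-1)+1$.
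\end{rem}

Now we iterate.
For each $k\ge0$ choose $e_k\in\{1,2\}$, a power $q_k>e_k$ of $p$, and a matrix $g_k\in\mathrm{GL}_2(\F)$.
Let $O_k=O(q_k)$, with basis $t_k^{(j)}$ and derivation $\partial_k$.
Let $\Omega_k$ be the union of the algebras $O_k\otimes\cdots\otimes O_{m-1}$ for $m\ge k$,
so that $\Omega_k=O_k\otimes\Omega_{k+1}$.
There are operators $x_k,y_k$ on $\Omega_k$, annihilating $1$, such that
\begin{equation}\label{eq:tower}
x_k=\partial_k+t_k^{(q_k-1)}Y_k,\quad y_k=t_k^{(q_k-e_k)}X_k,
\quad\text{where } (X_k,Y_k)=(x_{k+1},y_{k+1})g_k.
\end{equation}
Indeed, these formulas define them on $O_k\otimes\cdots\otimes O_{m-1}$ by descending induction on $k$,
starting from the zero operators on $\F$ when $k=m$, and the definitions for different $m$ agree.
Let $L^{(k)}$ and $R^{(k)}$ be the Lie algebra and the restricted Lie algebra generated by $x_k$ and $y_k$.
We call this sequence of algebras a \emph{tower}.
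Proposition~\ref{prop:step} applies at each level, with $B=\End(\Omega_{k+1})$ and $M=L^{(k+1)}$.

We only consider towers of two kinds.
In a \emph{straight} tower all $g_k$ are the identity matrix, that is, $X_k=x_{k+1}$ and $Y_k=y_{k+1}$.
Here $X_k\neq0$, because it sends $t_{k+1}^{(1)}$ to $1$.

\emph{Covered} towers require $\F$ to be countable, and have $e_k=1$ and $q_k=p$ for all $k$.
Choose bases $\xi_k,\eta_k$ of $\F^2$ in such a way that every one-dimensional subspace of $\F^2$
is spanned by $\eta_k$ for infinitely many $k$, and define $g_k$ by $(\eta_k,\xi_k)=(\xi_{k+1},\eta_{k+1})g_k$.
Let $\varphi_k$ be the linear map which sends $\xi_k,\eta_k$ to $x_k,y_k$,
and let $\lambda_k$ be the linear form which sends them to $1,0$.
Then~\eqref{eq:tower} reads
\begin{equation}\label{eq:covered}
\varphi_k(z)=\lambda_k(z)\partial_k+t_k^{(p-1)}\varphi_{k+1}(z)\qquad\text{for $z\in\F^2$.}
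\end{equation}
If $\varphi_k(z)=0$ then $\lambda_j(z)=0$ for all $j\ge k$, whence $z=0$.
Thus $X_k=\varphi_{k+1}(\eta_k)$ is nonzero in this case as well.

For towers of either kind we define positive integers $a_k$ and $b_k$ by
\begin{equation}\label{eq:degrees}
a_0=b_0=1,\qquad a_{k+1}=b_k+(q_k-e_k)a_k,\qquad b_{k+1}=q_ka_k.
\end{equation}
In a covered tower $a_k=b_k=p^k$.
We grade the spaces $\Omega_k$ by giving each $t_m^{(j)}$ degree $-ja_m$.
The descending induction which defined the operators shows that $x_k,y_k,X_k,Y_k$
are homogeneous of degrees $a_k,b_k,a_{k+1},b_{k+1}$, respectively.
Hence $L^{(k)}$ and $R^{(k)}$ are positively graded, and $L^{(0)}$ and $R^{(0)}$ are generated in degree one.

\section{The growth rates of nil Lie algebras}\label{sec:main}

We can now give the precise form of our results.
Put $\rho_k=b_k/a_k$.
When $e_k=2$ for all $k$ we have $\rho_0=1$ and
\begin{equation}\label{eq:rho}
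\rho_{k+1}=\frac{q_ka_k}{a_{k+1}}=\frac{q_k}{q_k-2+\rho_k}.
\end{equation}
Since $q_k\ge3$ in that case, induction yields
\begin{equation}\label{eq:rho-bounds}
1<\frac{q_k}{q_k-1/2}\le\rho_{k+1}\le\frac{q_k}{q_k-1}\le\frac32.
\end{equation}
If $p=2$ then $q_k\ge4$, and the last bound improves to $4/3$.

\begin{theorem}\label{thm:towers}
Let $L=L^{(0)}$ and $R=R^{(0)}$ belong to a straight or covered tower.
Then $L$ has infinite dimension, and the following assertions hold.
\begin{enumerate}
\item Suppose that the tower is straight, with $e_k=2$ for all $k$.
Then $R$ is nil, and $\dim R_n\le2^{k+1}$ whenever $n<q_k$.
If the product $c=\prod_{k\ge1}\rho_k$ is finite, then $L$ and $R$ have growth rate $c$,
and $\gamma_L(n)\le cn+1$ for all $n$.
\item Suppose that the tower is covered.
Then $R$ is nil and has growth rate $1$, and $L$ has maximal class.
\item Suppose that the tower is straight, with $e_0=2$, and with $e_k=1$ and $q_k=p$ for $k\ge1$.
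Then $L$ has width two, and every homogeneous element of $R$ is nilpotent.
\end{enumerate}
\end{theorem}

\begin{rem}
A straight tower is defined over the prime field, and its construction commutes with extension of scalars.
Consequently, in assertion~(1) the algebra $R\otimes_\F\mathbb K$ is nil for every extension field $\mathbb K$ of $\F$.
\end{rem}

Together with Proposition~\ref{prop:lower}, this determines which growth rates are possible.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of positive characteristic and let $c$ be a real number.
There is an infinite-dimensional finitely generated nil Lie algebra over $\F$ with growth rate $c$
if and only if either $c>1$, or $c=1$ and $\F$ is countable.
The same is true for restricted Lie algebras.
Whenever it exists, the algebra can be chosen graded and generated by two elements of degree one.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:lower} and Remark~\ref{rem:restricted}.
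Assertion~(2) of Theorem~\ref{thm:towers} settles the case $c=1$.
For $c>1$ we apply assertion~(1), and need only choose the $q_k$ so that $\prod_{k\ge1}\rho_k=c$.

Suppose that $q_0,\ldots,q_{k-1}$ have been chosen, with $\rho_1\cdots\rho_k<c$.
Let $q_k$ be the least power of $p$ greater than $2$ for which $\rho_1\cdots\rho_{k+1}<c$,
which exists by~\eqref{eq:rho-bounds}.
The infinite product then has a value $c'\le c$.
If $c'<c$, take a power $Q>2$ of $p$ with $Q/(Q-1)<c/c'$.
This is an admissible choice at every stage, and so $q_k\le Q$ for all $k$.
But then $\rho_{k+1}\ge Q/(Q-1/2)$ for all $k$, and the product diverges.
Hence $c'=c$.
\end{proof}

Over a countable field, assertion~(2) of Theorem~\ref{thm:towers} provides nil algebras of the least possible width.
Over an arbitrary field we have the following.

\begin{theorem}\label{thm:width}
Let $\F$ be a field of positive characteristic.
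\begin{enumerate}
\item Let $\varepsilon>0$, and let $f$ be a non-decreasing unbounded function on the positive integers with $f(1)\ge2$.
There is an infinite-dimensional graded nil restricted Lie algebra $R$ over $\F$, generated in degree one,
with growth rate less than $1+\varepsilon$ and $\dim R_n\le f(n)$ for all $n$.
\item There is an infinite-dimensional graded Lie algebra of width two over $\F$, generated in degree one,
all of whose homogeneous elements are ad-nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
In assertion~(1) of Theorem~\ref{thm:towers} let the $q_k$ increase so fast that
$\prod_k q_k/(q_k-1)<1+\varepsilon$ and $f(q_k)\ge2^{k+2}$.
If $k$ is least with $n<q_k$, then $\dim R_n\le2^{k+1}\le f(n)$.
This proves the first statement, and the second follows from assertion~(3) of that theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:towers}}\label{sec:proof}

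We begin with two technical lemmas, valid for all straight or covered towers.
The first gives a basis, and the second passes from an element at one level to an element at the next.
Assertion~(1) of Theorem~\ref{thm:towers} is then proved in Lemmas~\ref{lemma:nil} and~\ref{lemma:growth},
and assertions~(2) and~(3) in Lemmas~\ref{lemma:covered} and~\ref{lemma:two}.

Put $r_k=q_k-e_k$, a positive integer.
Every $i\ge r_k$ can be uniquely written as
\begin{equation}\label{eq:index}
i=r_k+mq_k+j,\qquad m\ge0,\quad 0\le j<q_k,
\end{equation}
and then $m<i$.
With this notation we define operators $w_{k,i}$ and integers $d_{k,i}$, by induction on $i\ge0$ and for all $k$ at once:
\begin{equation}\label{eq:basis}
\begin{aligned}
w_{k,i}&=t_k^{(r_k-1-i)}X_k,& d_{k,i}&=ia_k,&&\text{if $i<r_k$,}\\
w_{k,i}&=t_k^{(q_k-1-j)}w_{k+1,m},\quad& d_{k,i}&=(r_k+j)a_k+d_{k+1,m},\quad&&\text{if $i\ge r_k$.}
\end{aligned}
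\end{equation}

\begin{lemma}\label{lemma:basis}
The elements $w_{k,i}$, for $i\ge0$, form a basis of $(L^{(k)})^2$, and $w_{k,i}$ has degree $a_k+b_k+d_{k,i}$.
In particular, $L$ has infinite dimension.
If $e_k=1$ and $q_k=p$ for all $k$, then $L$ has maximal class.
\end{lemma}

\begin{proof}
The formula for the degree follows by induction on $i$, because~\eqref{eq:degrees} gives
$a_{k+1}=b_k+r_ka_k$ and $a_{k+1}+b_{k+1}=b_k+(r_k+q_k)a_k$.

All degrees occurring in $(L^{(k+1)})^2$ are at least $a_{k+1}+b_{k+1}$, while $X_k$ is nonzero of degree $a_{k+1}$.
Hence the sum in Proposition~\ref{prop:step} is direct:
\[
(L^{(k)})^2=\langle w_{k,0}\rangle\oplus\cdots\oplus\langle w_{k,r_k-1}\rangle
\oplus\bigoplus_{j=0}^{q_k-1}t_k^{(q_k-1-j)}(L^{(k+1)})^2.
\]
A linear relation among the $w_{k,i}$ would therefore give one among elements $w_{k+1,m}$ with smaller second indices,
and linear independence follows by induction.

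Call $\delta\ge0$ the \emph{excess} of a homogeneous element of $(L^{(k)})^2$ of degree $a_k+b_k+\delta$.
Such an element is a linear combination of $w_{k,0},\ldots,w_{k,r_k-1}$ and of elements $t_k^{(q_k-1-j)}Z$,
where $Z\in(L^{(k+1)})^2$ is homogeneous of excess $\delta-(r_k+j)a_k<\delta$.
Induction on the excess, for all $k$ at once, shows that the $w_{k,i}$ span $(L^{(k)})^2$.

Finally, if $e_k=1$ and $q_k=p$ for all $k$, then $a_k=p^k$, and~\eqref{eq:basis} gives $d_{k,i}=ip^k$.
Thus $w_{0,i}$ has degree $i+2$.
\end{proof}

Let $D_k$ be the span of the derivations $\partial_k^{p^i}$ with $1\le p^i<q_k$, and put $J_k=O_k\otimes R^{(k+1)}$.
Both are restricted Lie algebras, and $D_k$ normalizes $J_k$.
They intersect trivially, because $D_k$ annihilates $1\otimes\Omega_{k+1}$ and no nonzero element of $J_k$ does.
Hence $D_k\oplus J_k$ is a graded restricted Lie algebra, and it contains $R^{(k)}$.

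For $u\in R^{(k)}$ let $\alpha_k(u)$ be the coefficient of $\partial_k$ in the $D_k$-part of $u$.
It depends only on the homogeneous component of $u$ of degree $a_k$.
Let
\[
\pi_k\colon O_k\otimes\End(\Omega_{k+1})\to\End(\Omega_{k+1})
\]
be reduction modulo the ideal $\m$ of $O_k$.
This is a homomorphism of associative algebras which preserves degrees.

\begin{lemma}\label{lemma:successor}
Let $u\in R^{(k)}$. Put $s=q_k$ if $\alpha_k(u)\neq0$, and $s=q_k/p$ otherwise.
Then $u^s\in J_k$, and $u$ is nilpotent if and only if the element $u'=\pi_k(u^s)$ of $R^{(k+1)}$ is nilpotent.
\end{lemma}

\begin{proof}
Write $u=d+w$ with $d\in D_k$ and $w\in J_k$.
By Jacobson's formula $u^s\equiv d^s$ modulo $J_k$.
Now $d$ is a polynomial in $\partial_k$ which is divisible by $\partial_k$, and by $\partial_k^p$ if $\alpha_k(u)=0$.
Hence $d^s=0$ in both cases.
The last statement holds because the kernel of $\pi_k$ is a nilpotent ideal.
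\end{proof}

We call $u'$ the \emph{successor} of $u$.
For $0\neq u\in R^{(k)}$ we define the \emph{height} $h_k(u)$ as the largest degree of a nonzero homogeneous component of $u$,
divided by $a_k$, and we set $h_k(0)=0$.
Since $\pi_k$ preserves degrees and $\rho_{k+1}=q_ka_k/a_{k+1}$, we have
\begin{equation}\label{eq:height}
h_{k+1}(u')\le
\begin{cases}
\rho_{k+1}h_k(u)&\text{if $\alpha_k(u)\neq0$,}\\
\rho_{k+1}h_k(u)/p&\text{if $\alpha_k(u)=0$.}
\end{cases}
\end{equation}

\begin{lemma}\label{lemma:nil}
In a straight tower with $e_k=2$ for all $k$, the algebra $R$ is nil.
\end{lemma}

\begin{proof}
Because $\rho_k\ge1$, the least degree occurring in $R^{(k)}$ is $a_k$.
In particular, nonzero elements have height at least one.

Let $u\in R^{(k)}$ with $\alpha_k(u)\neq0$.
Every homogeneous component of $u'=\pi_k(u^{q_k})$ has degree at least $q_ka_k$,
and this exceeds $a_{k+1}$ because $\rho_{k+1}>1$.
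Therefore $\alpha_{k+1}(u')=0$.

Thus the first case of~\eqref{eq:height} never occurs twice in a row.
For every $u\in R^{(k)}$ we obtain
\[
h_{k+2}(u'')\le\frac{\rho_{k+1}\rho_{k+2}}{p}\,h_k(u)\le\frac89\,h_k(u),
\]
since the coefficient is at most $(4/3)^2/2$ if $p=2$, and at most $(3/2)^2/3$ otherwise.
Some iterated successor of $u$ then has height less than one, and so vanishes.
Lemma~\ref{lemma:successor} shows that $u$ is nilpotent.
\end{proof}

\begin{lemma}\label{lemma:growth}
In a straight tower with $e_k=2$ for all $k$, we have $\dim R_n\le2^{k+1}$ whenever $n<q_k$.
If $c=\prod_{k\ge1}\rho_k$ is finite, then $\gamma_L(n)\le cn+1$, and $L$ and $R$ have growth rate $c$.
\end{lemma}

\begin{proof}
We first compare $R$ with $L$, which has the basis consisting of $x_0$, $y_0$ and all $w_{0,i}$.
Each $w_{0,i}$ has the form $fx_k$ for some $k\ge1$ and some monomial $f\in O_0\otimes\cdots\otimes O_{k-1}$,
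and its $p$th power vanishes unless $f=1$.
Furthermore, $x_k^{q_k}=y_{k+1}$ and $y_k^p=0$ for all $k$, by Proposition~\ref{prop:step}.
Hence $R$ is spanned by $L$ and the elements $x_k^s$, where $s$ is a power of $p$ with $1<s\le q_k$.
Their degrees are
\[
pa_0,\ldots,q_0a_0,\quad pa_1,\ldots,q_1a_1,\quad\ldots,
\]
and the ratio of consecutive terms is either $p$ or $p/\rho_{k+1}$, hence at least $3/2$.
Consequently,
\begin{equation}\label{eq:hull}
\dim R_n\le\dim L_n+1\qquad\text{and}\qquad\gamma_R(n)=\gamma_L(n)+O(\log n).
\end{equation}

Next we bound the width. As $\dim R_1=2$, we may assume that $2\le n<q_K$, for some $K$.
For $k\le K$ let $N_k$ be the largest number of indices $i$ such that $d_{k,i}\le n-2$ and $d_{k,i}\in I$,
as $I$ ranges over the intervals $[b,b+a_k)$ with $b$ real.
For $i\ge r_K$ we have $d_{K,i}\ge q_K-2>n-2$, and so $N_K\le1$.

Now let $k<K$ and fix $I$. At most one index $i<r_k$ is counted.
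Among the indices of the form~\eqref{eq:index}, at most one is counted for each $m$.
If one is, then $d_{k+1,m}\le n-2$, and $d_{k+1,m}$ lies in the union of the intervals $I-(r_k+j)a_k$ for $0\le j<q_k$.
This union is a half-open interval of length $q_ka_k\le2a_{k+1}$.
Hence $N_k\le1+2N_{k+1}$.
It follows that $\dim L_n\le N_0\le2^{K+1}-1$, and $\dim R_n\le2^{K+1}$ by~\eqref{eq:hull}.

Finally, suppose that $c$ is finite, and put $c_k=\prod_{l>k}\rho_l\ge1$.
By~\eqref{eq:rho} we have $a_{k+1}/c_{k+1}=q_ka_k/c_k$ and $a_{k+1}\le q_ka_k$.
We claim that
\begin{equation}\label{eq:d-bounds}
ia_k/c_k\le d_{k,i}\le ia_k .
\end{equation}
This is clear for $i<r_k$.
For $i$ as in~\eqref{eq:index}, induction on $i$ gives $mq_ka_k/c_k\le d_{k+1,m}\le mq_ka_k$,
and the claim follows by adding $(r_k+j)a_k$.
In particular, $w_{0,i}$ has degree at least $2+i/c$, and so
\[
\gamma_L(n)\le 3+c(n-2)\le cn+1\qquad\text{for $n\ge2$.}
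\]
The same bound holds for $\gamma_L(1)=2$.

Let $\sigma_k=\limsup_i d_{k,i}/i$.
Then $\sigma_k=\sigma_{k+1}/q_k$ by~\eqref{eq:basis}, and $\sigma_k\le a_k$ by~\eqref{eq:d-bounds}.
Hence
\[
\sigma_0\le\frac{a_k}{q_0\cdots q_{k-1}}=\frac1{\rho_1\cdots\rho_k}
\]
for all $k$, and so $\sigma_0\le1/c$.
Together with~\eqref{eq:d-bounds} this shows that $d_{0,i}/i$ tends to $1/c$.
Therefore $L$ has growth rate $c$, and so does $R$ by~\eqref{eq:hull}.
\end{proof}

In a covered tower $\rho_k=1$ for all $k$, and the vanishing of $\alpha_k$ is no longer forced by degrees.
It comes instead from the choice of the vectors $\eta_k$.

\begin{lemma}\label{lemma:covered}
In a covered tower, $R$ is nil and has growth rate $1$, and $L$ has maximal class.
\end{lemma}

\begin{proof}
The algebra $L$ has maximal class by Lemma~\ref{lemma:basis}.
From~\eqref{eq:covered} and Proposition~\ref{prop:step} we obtain
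\begin{equation}\label{eq:power}
\varphi_k(z)^p=\lambda_k(z)^{p-1}\varphi_{k+1}(z).
\end{equation}
Each $w_{0,i}$ is the product of some $\varphi_k(z)$ and a monomial in $O_0\otimes\cdots\otimes O_{k-1}$.
As in the previous proof it follows that $R=L+\sum_k\varphi_k(\F^2)$.
Since $\varphi_k(\F^2)$ lies in degree $p^k$, we have $\gamma_R(n)=n+O(\log n)$.

Suppose that $R$ is not nil.
All degrees in $R^{(k)}$ are multiples of $a_k=p^k$, and so heights are integers.
Among the non-nilpotent elements of all the algebras $R^{(k)}$ choose one of least height, say $u\in R^{(k)}$.
Its successor is not nilpotent.
By~\eqref{eq:height} and minimality we have $\alpha_k(u)\neq0$, and $u'$ has the same height as $u$.

Let $\varphi_k(z)$ be the component of $u$ of degree $p^k$, so that $\lambda_k(z)=\alpha_k(u)\neq0$.
The component of $u'$ of degree $p^{k+1}$ is $\pi_k(\varphi_k(z)^p)$,
which by~\eqref{eq:power} is a nonzero multiple of $\varphi_{k+1}(z)$.
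Repeating the argument with $u',u'',\ldots$ we find that $\lambda_j(z)\neq0$ for all $j\ge k$.
This is impossible, because $z$ is a multiple of $\eta_j$ for infinitely many $j$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:towers}.

\begin{lemma}\label{lemma:two}
In a straight tower with $e_0=2$, and with $e_k=1$ and $q_k=p$ for $k\ge1$,
the algebra $L$ has width two, and every homogeneous element of $R$ is nilpotent.
\end{lemma}

\begin{proof}
Write $q=q_0$, so that $a_1=q-1$ and $b_1=q$.
Apply Lemma~\ref{lemma:basis} to the tower obtained by discarding level zero.
It shows that $L^{(1)}$ has maximal class when $x_1$ and $y_1$ are given degree one,
and that $w_{1,m+1}$ is a nonzero multiple of $[w_{1,m},x_1]$ or of $[w_{1,m},y_1]$.
In the original grading, therefore, $d_{1,m+1}-d_{1,m}$ equals $q-1$ or $q$.

By~\eqref{eq:basis} the sequence $d_{0,i}$ consists of $0,\ldots,q-3$,
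followed by runs of $q$ consecutive integers starting at $q-2+d_{1,m}$, for $m\ge0$.
These starting points are at least $q-1$ apart, and so no integer occurs more than twice.
Hence $L$ has width two.

For $k\ge1$, Equations~\eqref{eq:degrees} give $b_{k+1}-a_{k+1}=a_k-b_k$ and
$\min(a_{k+1},b_{k+1})\ge p\min(a_k,b_k)$.
Thus $a_k$ and $b_k$ differ by one, are at least two, and tend to infinity.
In particular $a_k<2\min(a_k,b_k)$, and so the component of $R^{(k)}$ of degree $a_k$ is spanned by $x_k$.
This element is nilpotent, because $x_k^p=y_{k+1}$ and $y_{k+1}^p=0$.

Let $u\in R$ be homogeneous. Its iterated successors $u_k\in R^{(k)}$ are homogeneous as well.
If $\alpha_k(u_k)\neq0$ for some $k\ge1$, then $u_k$ is a multiple of $x_k$.
Otherwise $u_{k+1}=\pi_k(u_k)$ for all $k\ge1$.
All these elements then have the same degree as $u_1$, and so $u_k=0$ for large $k$.
In either case $u$ is nilpotent by Lemma~\ref{lemma:successor}.
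\end{proof}

The proof of Lemma~\ref{lemma:nil} puts no condition on the size of the $q_k$.
It uses the strict inequality $a_{k+1}<q_ka_k$, however close to one the ratio of the two sides may be,
and this is why the nil property is compatible with linear growth.
Our bound on the width, on the other hand, doubles at each level.
We do not know whether an infinite-dimensional finitely generated graded nil Lie algebra
over an uncountable field of positive characteristic can have finite width.
Theorem~\ref{thm:width} shows that a proof of the contrary would have to involve non-homogeneous elements,
and could not extend to any unbounded estimate for the dimensions of the components.

\end{document}
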